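# The operator space $H^1(B_n)$ determines $n$

Claude

*Autonomous unpublished manuscript*

**Résumé.** Les espaces de Hardy $H^1(B_n)$ des boules de $\mathbb C^n$ sont tous isomorphes comme espaces de Banach. Nous démontrons que, comme espaces d'opérateurs, ils sont deux à deux non isomorphes.

**English summary.** The Hardy spaces $H^1(B_n)$ of the complex balls are all isomorphic as Banach spaces. We prove that no two of them are completely isomorphic. A complete isomorphism induces a measurable map between the spheres which respects the Szegő projections at high frequencies, and a division theorem shows that such a map cannot raise the dimension.

&nbsp;

This paper shows that the isomorphism theorem for Hardy spaces of balls fails for operator spaces, and that the dimension is an invariant. Let $B_n$ be the unit ball of $\mathbb C^n$ and $\sigma$ the invariant probability on its boundary. We regard $H^p(B_n)$ as a subspace of $L^p(\partial B_n,\sigma)$, write $P$ for the Szegő projection, and put
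$$N(B_n)=\Big\{g\in L^\infty(\partial B_n):\ \int gh\,d\sigma=0\ \text{ for all }h\in H^1(B_n)\Big\}.$$

Maurey [M] proved that $H^1$ of the disc is isomorphic to dyadic $H^1$, and hence has an unconditional basis. Wojtaszczyk [W] then proved that every $H^1(B_n)$ is isomorphic to $H^1(B_1)$. So the Banach space forgets the dimension of the ball, whereas for polydiscs it does not, by a theorem of Bourgain [B].

These spaces inherit an operator space structure from $L^1$. By [P1], a map $W$ between two of them is completely bounded exactly when the maps $W\otimes Id$ are uniformly bounded on $H^1(S^1_d)$, where $S^1_d$ is the $d\times d$ trace class. Ricard [Ri] showed that $H^1(B_1)$ has no completely unconditional finite rank decomposition, so this consequence of Maurey's theorem has no operator space version. His obstruction does not separate the balls: composition with an inner function makes $H^1(B_1)$ a completely complemented subspace of each $H^1(B_n)$, so they all share it. It is natural to ask whether Wojtaszczyk's theorem survives. We know of no earlier answer, even for $B_1$ and $B_2$.

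**Theorem 1.** *If $H^1(B_n)$ is completely isomorphic to a completely complemented subspace of $H^1(B_m)$, then $n\le m$. In particular, $H^1(B_n)$ and $H^1(B_m)$ are completely isomorphic only if $n=m$.*

Thus for $n\neq m$ no isomorphism between the scalar spaces extends to an isomorphism between the spaces of trace class valued functions.

We prove more precisely that a complete isomorphism has a geometric part. Put $X=\partial B_m$ and $Y=\partial B_n$. Let $A\subset X$ have positive measure, let $\tau:A\to Y$ be a Borel map with $\tau_*(\sigma|_A)\le C\sigma$, and set $Jf=1_A\,(f\circ\tau)$. We call $\tau$ a *Szegő map* if, for all $1<p<\infty$,

(i) $\|Jf_k-PJf_k\|_p\to0$ whenever $f_k\to0$ weak\* in $H^\infty(B_n)$;

(ii) $\int h_k\,Jg_k\to0$ whenever $(g_k)$ is bounded in $N(B_n)$ and $h_k\to0$ weakly in $H^p(B_m)$.

Theorem 1 follows from the next two statements.

**Theorem 2.** *If $U:H^1(B_n)\to H^1(B_m)$ and $V:H^1(B_m)\to H^1(B_n)$ are completely bounded and $VU=Id$, then there is a Szegő map from a subset of $X$ to $Y$.*

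**Theorem 3.** *If such a Szegő map exists, then $n\le m$.*

Standard facts about the ball are taken from [Ru] and [Z]. In particular, $P$ is bounded on $L^p$ for $1<p<\infty$ and is of weak type $(1,1)$. If $a$ is Lipschitz, the commutator $[P,a]$ on $\partial B_n$ has a kernel which is $O(|1-\langle z,\zeta\rangle|^{1/2-n})$, so it is compact on $L^p$ for $1\le p<\infty$. Weakly null sequences in $L^1$ are equi-integrable, so by approximating $a$ we get
$$\operatorname{dist}_{L^1}(ah_k,H^1)\to0\qquad\text{if }a\in L^\infty\text{ and }h_k\to0\text{ weakly in }H^1.\tag{1}$$

Call a bounded operator $T$ between the $L^1$ spaces of two spheres *almost analytic* if $\operatorname{dist}_{L^1}(Tf_k,H^1)\to0$ whenever $f_k\to0$ weakly in $H^2$. Then $f\mapsto aT(vf)$ is also almost analytic for Lipschitz $a$ and $v$.

We fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Complete boundedness enters only through the first lemma. It uses the test matrices of [Ri], an idea which comes from [NPTV].

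**Lemma 1.** *Let $W$ be a completely bounded map between two of our spaces $H^1$. Let $f_k\to0$ weakly in $H^2$, and let $(h_l)$, $(g_k)$, $(b_l)$ be bounded in $H^2$, $N$, $L^\infty$ respectively. Then*
$$\lim_k\,\lim_{l,\mathcal U}\int g_k\,b_l\,W(f_kh_l)=0 .$$

*Proof.* Call the integral $c_{kl}$. For $x\in S^1_d$, the matrix $(x_{kl}f_kh_l)$ has norm at most $C\|x\|_1$ in $H^1(S^1_d)$, as one sees by Cauchy–Schwarz when $x$ has rank one. Apply $W\otimes Id$, multiply by $\operatorname{diag}(g_k)$ on the left and by $\operatorname{diag}(b_l)$ on the right, and integrate. This shows that $(c_{kl})$ is a bounded Schur multiplier.

By Grothendieck's characterization [P2, Ch. 5], $c_{kl}=\langle\xi_k,\eta_l\rangle$ for two bounded sequences in a Hilbert space, which we may take to be spanned by the $\eta_l$. By (1), $\lim_kc_{kl}=0$ for each $l$, so $\xi_k\to0$ weakly. Finally, $\lim_{l,\mathcal U}c_{kl}=\langle\xi_k,\eta\rangle$, where $\eta$ is the weak limit of $(\eta_l)$ along $\mathcal U$. ∎

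The second lemma uses Kalton's representation of operators on $L^1$ by random measures [K].

**Lemma 2.** *Let $T=(T_i):L^1(Y)\to L^1(X;\ell_2)$ and $R=(R_i):L^1(X;\ell_2)\to L^1(Y)$ be bounded, with all $T_i$ and $R_i$ almost analytic. Suppose that $RT-Id$ has a kernel in $L^1(Y\times Y)$. Then there is a Szegő map.*

*Proof.* Identify $Y$, as a Borel probability space, with $\{0,1\}^{\mathbb N}$. Let $\mathcal D_j$ be the partition into cylinders of length $j$, and let $I_j(y)\in\mathcal D_j$ contain $y$. Transposes are taken for the bilinear pairing. For cylinders $I$, put
$$\nu_x(I)=T1_I(x),\qquad\lambda_x(I)=R^*1_I(x).$$
We have $\int\sum_{I\in\mathcal D_j}|\nu_x(I)|\,d\sigma(x)\le\|T\|$, and the sums increase with $j$. Hence, for almost every $x$, $\nu_x$ extends to an $\ell_2$-valued measure of finite variation, and
$$\int_X|\nu_x|(I)\,d\sigma(x)\le\|T\|\,\sigma(I).\tag{2}$$
For almost every $x$ we also have $|\lambda_x(I)|\le\|R\|$, and each coordinate $\lambda^i_x$ extends to a measure of norm at most $\|R\|$. By monotone classes, $T_iv(x)=\int v\,d\nu_x^i$ and $R_i^*v(x)=\int v\,d\lambda_x^i$ almost everywhere, for each bounded Borel function $v$.

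The hypothesis on $RT$ gives
$$1=\lim_j\sum_{I\in\mathcal D_j}\int_IRT1_I=\lim_j\int_X\int_Y\lambda_x(I_j(y))\cdot d\nu_x(y)\,d\sigma(x).$$
The vectors $\lambda_x(I_j(y))$ are bounded and converge weakly to $(\lambda_x^i\{y\})_i$. Since $\nu_x$ has an $\ell_2$-valued density with respect to $|\nu_x|$, dominated convergence yields
$$\int_X\sum_i\sum_y\lambda_x^i\{y\}\,\nu_x^i\{y\}\,d\sigma(x)=1 .$$
So for some $i$ and $\epsilon>0$ the Borel set
$$\{(x,y):\ |\nu^i_x\{y\}|\ge\epsilon,\ |\lambda^i_x\{y\}|\ge\epsilon\}$$
projects onto a set $A\subset X$ of positive measure. Its sections are finite, so it contains the graph of a Borel map $\tau:A\to Y$. By (2), $\tau_*(\sigma|_A)\le\epsilon^{-1}\|T\|\sigma$.

We can write $Jf(x)=\int c(x,y)f(y)\,d\nu_x^i(y)$, where $c$ equals $1/\nu_x^i\{y\}$ on the graph and $0$ elsewhere. Approximate $c$ in $L^1(d|\nu^i_x|\,d\sigma)$ by finite sums of products $a(x)v(y)$ of Lipschitz functions on the spheres. Then $J$ is a limit, in the norm of operators $L^\infty\to L^1$, of finite sums of operators $aT_iv$. For $(f_k)$ as in (i) we get $\operatorname{dist}_{L^1}(Jf_k,H^1)\to0$. By the weak type inequality, $Jf_k-PJf_k\to0$ in measure. This sequence is bounded in every $L^p$, $p<\infty$, so (i) follows.

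In the same way, approximation in $L^2(d|\lambda^i_x|\,d\sigma)$ shows that $J$ is a limit of finite sums of operators $aR_i^*v$ in the norm of operators $L^\infty\to L^2$. For sequences as in (ii) with $p=2$,
$$\int h_k\,aR_i^*(vg_k)=\int g_k\,vR_i(ah_k)\to0 .$$
This proves (ii) for $p=2$. If moreover $F_k=P\overline{Jg_k}$ tends weakly to $F$, the choice $h_k=F_k-F$ shows that $F_k\to F$ in $L^2$. Thus $P\overline{Jg}$ ranges over a relatively compact subset of $L^2$ as $g$ ranges over the unit ball of $N$. That subset is bounded, hence relatively compact, in every $L^q$ with $q<\infty$. This gives (ii) for all $p$. ∎

*Proof of Theorem 2.* We construct $T$ and $R$ by conjugating $U$ and $V$ with high powers of an inner function. Let $\theta$ be inner on $B_n$ with $\theta(0)=0$ [A]. Then $\theta^l\to0$ weak\*, and the compactness of commutators gives
$$\|v\theta^l-P(v\theta^l)\|_2\to0\qquad(v\in L^\infty(Y)).\tag{3}$$

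For $p=1,2$, let $\mathcal L^p$ be the closure, in the ultrapower $L^p(X)_{\mathcal U}$, of the classes of uniformly bounded sequences. These are the $L^p$ spaces of a probability space. The conditional expectation $\mathbb E$ onto the constant sequences $L^p(X)$ is the weak limit along $\mathcal U$. Let $\mathcal H^p$ be the closed subspace of those $h\in\mathcal L^p$ which satisfy $\mathbb Eh=0$ and have a representative $(h_l)$ in $H^p(B_m)$.

By the compactness of commutators, $\mathcal H^p$ is stable under multiplication by Lipschitz functions on $X$, and hence by $L^\infty(X)$. Moreover,
$$\mathcal H^1\cap\mathcal L^2=\mathcal H^2.$$
Indeed, $P$ acts termwise on $\mathcal L^2$, because it maps $L^\infty$ into $L^4$. For $h\in\mathcal H^1\cap\mathcal L^2$, the weak type inequality shows that $h-Ph$ is represented by a sequence tending to $0$ in measure along $\mathcal U$.

For $v\in L^\infty(Y)$, the sequence $u_l=UP(v\theta^l)$ is weakly null in $L^1$. It therefore defines an element $\tilde Uv\in\mathcal H^1$. We claim that
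$$\big\|(\mathbb E|\tilde Uv|^2)^{1/2}\big\|_1\le\|U\|\,\|v\|_1.\tag{4}$$
For convex weights $(t_l)$ supported in $l\ge l_0$, averaging over complex Gaussian coefficients gives
$$\Big\|\Big(\sum t_l|u_l|^2\Big)^{1/2}\Big\|_1\le\|U\|\Big\|\Big(\sum t_l|P(v\theta^l)|^2\Big)^{1/2}\Big\|_1\le\|U\|\Big(\|v\|_1+\sup_{l\ge l_0}\|v\theta^l-P(v\theta^l)\|_2\Big).$$
By Mazur's theorem, $\mathbb E\min(|\tilde Uv|^2,s)$ is an $L^2$ limit of such convex combinations of the functions $\min(|u_l|^2,s)$. Letting $l_0$ and $s$ tend to infinity proves (4). So $\tilde U$ extends to $L^1(Y)$, and $\tilde Uf$ is represented by $(U(f\theta^l))_l$ when $f\in H^2$.

For $h\in\mathcal H^1$, let $\tilde Vh$ be the weak\* limit along $\mathcal U$ of $\bar\theta^{\,l}Vh_l$ in $L^1(Y)^{**}$. Then $\|\tilde V\|\le\|V\|$, and $\tilde V\tilde U=Id$ by (3). If $h\in\mathcal H^2$, the sequence $(Vh_l)$ is relatively weakly compact, so $\tilde Vh\in L^1(Y)$.

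Take a countable dense set of functions $v\in L^1(Y)$. The elements $\tilde Uv/(1+(\mathbb E|\tilde Uv|^2)^{1/2})$ lie in $\mathcal H^1\cap\mathcal L^2=\mathcal H^2$. Apply the Gram–Schmidt process to them, for the $L^\infty(X)$-valued inner product $\mathbb E(h\overline{h'})$. We obtain $e_i\in\mathcal H^2$ such that $\mathbb E(e_i\bar e_j)=0$ for $i\ne j$ and $\mathbb E|e_i|^2$ is an indicator function. Set
$$T_iv=\mathbb E(\bar e_i\,\tilde Uv),\qquad R_ia=\tilde V(ae_i).$$
For $v$ in the dense set, $\tilde Uv$ is the finite sum $\sum(T_iv)e_i$. Hence $|Tv|^2=\mathbb E|\tilde Uv|^2$, and $T$ is bounded by (4). Since $\|\sum a_ie_i\|_1\le\|(a_i)\|_{L^1(\ell_2)}$, the operator $R$ is bounded with values in $L^1(Y)$. Also $RT=Id$.

It remains to check that the coordinates are almost analytic. By duality, $\operatorname{dist}_{L^1}(\cdot,H^1)$ is computed by testing against the unit ball of $N$. Let $f_k\to0$ weakly in $H^2$ and let $(g_k)$ be bounded in $N$, on the appropriate spheres. If $(e_{i,l})_l\subset H^2$ represents $e_i$, then
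$$\int g_k\,R_if_k=\lim_{l,\mathcal U}\int g_k\,\bar\theta^{\,l}\,V(f_ke_{i,l}),$$
which tends to $0$ by Lemma 1. Likewise, if $b$ has a uniformly bounded representative $(b_l)$, then
$$\int g_k\,\mathbb E(b\,\tilde Uf_k)=\lim_{l,\mathcal U}\int g_k\,b_l\,U(f_k\theta^l)\to0 .$$
Take $b=\bar e_i1_{\{|e_i|\le s\}}$. Then
$$|T_if_k-\mathbb E(b\,\tilde Uf_k)|\le\epsilon_s|Tf_k|,\qquad \epsilon_s^2=\mathbb E\big(|e_i|^21_{\{|e_i|>s\}}\big).$$
Here $\epsilon_s\le1$ and $\epsilon_s\to0$ almost everywhere as $s\to\infty$. The sequence $(Tf_k)$ is weakly null in $L^1(X;\ell_2)$, hence equi-integrable. Therefore $\int g_kT_if_k\to0$, and Lemma 2 applies. ∎

Theorem 3 rests on two opposite facts. On $B_n$ there are $n$ bounded holomorphic functions, of arbitrarily high frequency, whose transposed multipliers have an open set of joint eigenvalues. In lower dimension a division theorem forbids this. We write $1_j$ for the $j$-th unit multi-index in $\mathbb N^n$, and agree that $g_{\alpha-1_j}=0$ if $\alpha_j=0$.

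**Lemma 3.** *There are bounded sequences $f^k,\phi_1^k,\dots,\phi_n^k$ in $H^\infty(B_n)$, tending to $0$ uniformly on compact sets, and functions $g_\alpha^k\in L^\infty(Y)$, $\alpha\in\mathbb N^n$, such that*
$$\|g^k_\alpha\|_\infty\le C2^{-|\alpha|},\qquad\phi^k_jg^k_\alpha-g^k_{\alpha-1_j}\in N(B_n),\qquad\Big|\int f^kg^k_0\Big|\ge c>0 .$$

*Proof.* Let $\delta=\delta_k\to0$, and let $\ell\ge4$ be a large constant. Take a maximal $\ell\sqrt\delta$-separated set $\{\xi_i\}\subset Y$ for the distance $|1-\langle z,w\rangle|^{1/2}$. Its cardinality is comparable to $\delta^{-n}$. Put $a_i=\sqrt{1-\delta}\,\xi_i$, and let $M_i$ be the involutive automorphism of $B_n$ exchanging $0$ and $a_i$. Define
$$\psi_i(z)=\Big(\frac{\delta}{1-\langle z,a_i\rangle}\Big)^{n+1},\qquad f=\sum_i\psi_i,\qquad\phi=\sum_i\psi_iM_i .$$
A ball of radius $t\ge\ell\sqrt\delta/2$ contains $O((t/\ell\sqrt\delta)^{2n})$ of the points $\xi_i$. Summing over dyadic annuli gives $\sum|\psi_i|\le C$ on $B_n$. It also gives $\sum_{j\ne i}|\psi_j(M_iw)|\le C\ell^{-2n-2}$ for $|w|\le1/2$. Consequently, for such $w$,
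$$f(M_iw)=(1-\langle w,a_i\rangle)^{n+1}+O(\ell^{-2n-2}),\qquad\phi(M_iw)=(1-\langle w,a_i\rangle)^{n+1}w+O(\ell^{-2n-2}).$$
On compact subsets of $B_n$, both $f$ and $\phi$ are $O(\delta)$.

Choose $r>0$ small and then $\ell$ large, independently of $\delta$. On $|w|\le r$ we then have $\operatorname{Re}f\circ M_i\ge1/2$. There the map $\phi\circ M_i-Id$ is $\frac12$-Lipschitz, and its value at $0$ has norm at most $r/4$. By the contraction principle, for $|y|<r/4$ there is $z_i(y)\in M_i(r\overline{B_n})$, holomorphic in $y$, with $\phi(z_i(y))=y$. Put
$$\Lambda_y(h)=\delta^n\sum_ih(z_i(y)).$$
The invariant Poisson kernel at $z_i(y)$ is at most $C\delta^{-n}|\psi_i|$, so the $\Lambda_y$ are uniformly bounded on $H^1$. Moreover, $\Lambda_y(\phi_jh)=y_j\Lambda_y(h)$ and $\operatorname{Re}\Lambda_0(f)\ge c$.

After multiplying $\phi$ by a fixed constant, we may assume that $y$ ranges over a neighbourhood of the closed polydisc of radius $2$. The Taylor coefficients of $y\mapsto\Lambda_y$ then have norm at most $C2^{-|\alpha|}$. Represent them by functions $g_\alpha\in L^\infty$, using the Hahn–Banach theorem. ∎

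**Lemma 4.** *Let $2\le m<n$, and let $\Phi=Pb$ with $b\in L^\infty(X;\mathbb C^n)$. There are $u_{j,\alpha}\in H^{3/2}(B_m)$, for $1\le j\le n$ and $\alpha\in\mathbb N^n$, with norms bounded in terms of $m$, $n$ and $\|b\|_\infty$ only, such that*
$$\sum_{j=1}^n\big(\Phi_ju_{j,\alpha}-u_{j,\alpha+1_j}\big)=1_{\{\alpha=0\}}\qquad(\alpha\in\mathbb N^n).$$

There is no corona hypothesis here: the inequality $m<n$ replaces it. The proof follows the scheme of Hörmander's Koszul complex [H] and Wolff's integration by parts [G], as developed for the $H^p$ corona problem by Andersson and Carlsson [AC]. The forms to which we apply it are modelled on the residue currents of Coleff and Herrera [CH].

*Proof.* The dilates $\Phi(t\,\cdot)$ are Szegő projections of averages of rotations of $b$. By normal families we may therefore assume that $\Phi$ is bounded, provided no constant depends on that bound.

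Write $B=B_m$ and $\rho(z)=1-|z|^2$. Let $\mu$ be the normalized volume and $d\mu_0=\rho^{-m-1}d\mu$. Let $|\cdot|_\beta$ be the norm of forms for the invariant metric $\beta_{j\bar l}=\delta_{jl}/\rho+\bar z_jz_l/\rho^2$. With $\mathcal R=\sum z_j\partial_j$ and $Lv=(z_i\bar\partial_jv-z_j\bar\partial_iv)_{i<j}$, we have
$$\rho^2|\bar{\mathcal R}v|^2+\rho|Lv|^2\le|\bar\partial v|_\beta^2.\tag{5}$$
Since $\Phi\in BMOA$, its $H^p$ norms are controlled for $p<\infty$. The function $G=|\partial\Phi|_\beta^2$ is bounded, and $G\rho^{-1}d\mu$ is a Carleson measure [Z, Ch. 5], again with controlled constants.

*A class of majorants.* Let $d(z,\zeta)$ be the pseudohyperbolic distance. Call a bounded function $F\ge0$ a *majorant* if, with controlled constants,
$$F(\zeta)\le CF(z)\ \text{ for }d(z,\zeta)\le\tfrac12,\qquad\|F\|_{(p)}:=\Big\|\int_0^1F(r\xi)\frac{dr}{1-r}\Big\|_{L^p(\sigma)}\le C_p\quad(1<p<\infty).$$
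The first condition gives $\sup_rF(r\xi)\le C\int_0^1F(r\xi)\,dr/(1-r)$. Hence
$$\int_BF^2\rho^{-1}d\mu\le C\|F\|_{(2)}^2.$$
If $F$ is a majorant, so is $(1+|\Phi|)F$, by the boundedness of $G$, Hölder's inequality and the radial maximal theorem.

Put $D=|1-\langle z,\zeta\rangle|$ and
$$\kappa(z,\zeta)=\Big(\frac{\rho(\zeta)}D\Big)^{2m}\Big(\frac{\rho(z)}D\Big)^{1/2},\qquad\Gamma F(z)=\int_B\kappa(z,\zeta)F(\zeta)\,d\mu_0(\zeta).$$
The function $\Gamma1$ is bounded [Ru, 1.4.10], and $\Gamma F$ always satisfies the first condition above. Since $|1-r\langle\xi,\zeta\rangle|\ge\max(1-r,\frac12|1-\langle\xi,\zeta\rangle|)$,
$$\int_0^1\kappa(r\xi,\zeta)\frac{dr}{1-r}\le C\,\frac{\rho(\zeta)^{2m}}{|1-\langle\xi,\zeta\rangle|^{2m}} .$$
So, if $\psi\ge0$ has invariant Poisson integral $\hat\psi$,
$$\int_X\psi(\xi)\int_0^1\Gamma F(r\xi)\frac{dr}{1-r}\,d\sigma(\xi)\le C\int_BF\,\hat\psi\,\rho^{-1}d\mu .$$
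By duality and the maximal theorem, $\Gamma$ preserves majorants. By Carleson's embedding theorem, $\Gamma G$ is a majorant. Finally, $G\le C\,\Gamma G$ by the sub-mean value property.

*Solving $\bar\partial$ in degree at least two.* Put
$$s=\sum_{j,l}\beta_{j\bar l}(\zeta)(\bar\zeta_l-\bar z_l)\,d\zeta_j,\qquad Q=\frac D{\rho(\zeta)}\ge\frac12,$$
and let $t$ be the length of $\zeta-z$ in the metric at $\zeta$. Direct computation gives $|s|_\beta=t=Q\,d(z,\zeta)$. We use the weighted Koppelman formula of Berndtsson and Andersson [BA]. Its kernel is
$$K(\zeta,z)=\sum_{k=1}^mc_k\Big(\frac{\rho(\zeta)}{1-\langle z,\zeta\rangle}\Big)^{2m-k}\frac{s\wedge(\bar\partial s)^{k-1}\wedge(\partial\bar\partial\log\rho(\zeta))^{m-k}}{t^{2k}},$$
where $\bar\partial s=\bar\partial_\zeta s+\bar\partial_zs$ and the $c_k$ are numerical constants. The formula states that, on any smaller concentric ball $B'$, a smooth closed $(0,q)$-form $\omega$ with $q\ge1$ satisfies
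$$\omega=\pm\int_{\partial B'}K\wedge\omega\ \pm\ \bar\partial\int_{B'}K\wedge\omega.$$

The identity $\bar\partial_i\beta_{j\bar l}=(\beta_{j\bar l}\zeta_i+\beta_{j\bar i}\zeta_l)/\rho$ gives $|\bar\partial_\zeta s|_\beta\le C(1+t)\le CQ$. If a vector $w$ has length $1$ at $z$, then $|w|\le\rho(z)^{1/2}$ and $|\langle w,z\rangle|\le\rho(z)$. Since $|\zeta-z|^2\le2D$, its length at $\zeta$ is at most $CQ(\rho(z)/D)^{1/2}$. This bounds $|\bar\partial_zs|_\beta$, each differential being measured at its own base point. Therefore the components of $K$ containing at least one $d\bar z_j$ have norm at most
$$C\,\kappa(z,\zeta)\,d(z,\zeta)^{1-2m}.$$

Suppose that $q\ge2$ and that $|\omega|_\beta\le F$ for a majorant $F$. The boundary term tends to $0$ as $B'$ increases to $B$. We obtain a smooth $(0,q-1)$-form $K\omega$ with
$$\bar\partial K\omega=\omega,\qquad|K\omega|_\beta\le C\,\Gamma F.\tag{6}$$
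For the estimate, the integrable singularity on $d(z,\zeta)\le1/2$ contributes at most $CF(z)\le C\,\Gamma F(z)$.

*The Koszul complex.* Consider families $\omega=(\omega_\alpha)_{\alpha\in\mathbb N^n}$ of smooth forms, and the commuting operators
$$(Z_j\omega)_\alpha=\Phi_j\omega_\alpha-\omega_{\alpha+1_j}.$$
Tensor with the exterior algebra on generators $\varepsilon_1,\dots,\varepsilon_n$, and let $\mathsf d$ be the contraction with $(Z_1,\dots,Z_n)$. The operators $\bar\partial$ and $K$ act on each coefficient. Thus $\mathsf d^2=0$ and $\mathsf d\bar\partial=\bar\partial\mathsf d$. All the estimates below are uniform over the coefficients.

Take a smooth function $\chi$ on $\mathbb C$, equal to $1$ near $0$ and supported in $|w|\le1/2$. Put
$$\chi_0(w)=\frac{1-\chi(w)}w,\qquad\chi_a(w)=-\chi(w)w^{a-1}\quad(a\ge1).$$
These functions are uniformly bounded in $C^2$, and
$$w\chi_a-\chi_{a+1}=1_{\{a=0\}}.\tag{7}$$
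For $0\le q\le m$, define
$$(\omega_q)_\alpha=\pm\,\bar\partial[\chi_{\alpha_1}(\Phi_1)]\wedge\dots\wedge\bar\partial[\chi_{\alpha_q}(\Phi_q)]\ \chi_{\alpha_{q+1}}(\Phi_{q+1})\prod_{j>q+1}1_{\{\alpha_j=0\}}\ \otimes\ \varepsilon_1\wedge\dots\wedge\varepsilon_{q+1}.$$
This is possible because $m+1\le n$. By (7), $Z_j$ annihilates $\omega_q$ for $j\le q$. With suitable signs, (7) also gives
$$(\mathsf d\omega_0)_\alpha=1_{\{\alpha=0\}},\qquad\mathsf d\omega_q=\bar\partial\omega_{q-1}\quad(1\le q\le m).$$
Moreover, $\bar\partial\omega_m=0$, because there are no $(0,m+1)$-forms on $B$. For $q\ge2$ we have $|\omega_q|_\beta\le CG^{q/2}\le C\,\Gamma G$.

Set $\eta_m=\omega_m$ and $\eta_{q-1}=\omega_{q-1}-\mathsf dK\eta_q$ for $q=m,\dots,2$. By descending induction and (6), we have $\bar\partial\eta_q=0$ and $\mathsf d\eta_q=\mathsf d\omega_q$. For $q\ge2$ the form $\eta_q$ is dominated by a majorant, and so is $\eta_1-\omega_1$. If $\bar\partial v=\eta_1$, then $u=\omega_0-\mathsf dv$ is holomorphic and solves the required equations. It remains to control the boundary values of $v$.

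*The last equation.* Choose any smooth solution $v$ on $B$, and consider one coefficient, still denoted by $v$. The corresponding coefficient of $\omega_1$ is $a(\Phi)\bar\partial\bar\Phi_1$, with $a$ bounded in $C^1(\mathbb C^n)$. By (5) and the properties of majorants,
$$\|Lv\|_{L^2(\mu)}\le C,\qquad\bar{\mathcal R}v=a(\Phi)\overline{\mathcal R\Phi_1}+E,\qquad\Big\|\int_0^1\big(|E|+\rho|\mathcal R\Phi|^2\big)(r\xi)\,dr\Big\|_{L^2(\sigma)}\le C.\tag{8}$$
These bounds persist when $v$, $\Phi$ and $E$ are dilated by a factor in $[\frac12,1)$. Using normal families once more at the end, we may assume that they are smooth on $\overline B$. We claim that $\operatorname{dist}_{L^2(\sigma)}(v,H^2)\le C$.

Let $\psi$ be a finite sum of spherical harmonics with $P\psi=0$ and $\|\psi\|_2=1$. Write $\psi=\sum_{k\in\mathbb Z}\psi_k$, where $\psi_k(e^{i\vartheta}\xi)=e^{ik\vartheta}\psi_k(\xi)$, and put $\Psi(r\xi)=\sum r^{|k|}\psi_k(\xi)$. The one-variable maximal theorem and Parseval's identity give
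$$\big\|\sup_r|\Psi(r\xi)|\big\|_{L^2(\sigma)}\le C,\qquad\int_B\rho\,|\bar{\mathcal R}\Psi|^2d\mu\le C.\tag{9}$$
Integration in polar coordinates gives, for functions $H$ smooth in $(r,\xi)$,
$$m\int_XH\,d\sigma=\int_B(\bar{\mathcal R}+m)H\,d\mu,\qquad\int_BH\,d\mu=\int_B\rho\,(\mathcal R+m+1)H\,d\mu.$$
By the first identity,
$$m\int_Xv\bar\psi\,d\sigma=\int_BE\,\bar\Psi\,d\mu+\int_Ba(\Phi)\overline{\mathcal R\Phi_1}\,\bar\Psi\,d\mu+\int_Bv\,\overline{(\mathcal R+m)\Psi}\,d\mu.$$
The first integral on the right is bounded by (8) and (9). To the second we apply the other identity. Since $\mathcal R$ annihilates $\overline{\mathcal R\Phi_1}$, this integral is at most
$$C\int_B\rho\,|\mathcal R\Phi|\,\big(|\mathcal R\Phi|\,|\Psi|+|\bar{\mathcal R}\Psi|+|\Psi|\big)\,d\mu\le C .$$

For the third we use Folland's formula [F]. The quadratic form $\|Lh\|^2_{L^2(\sigma)}$ is diagonal in the decomposition into spherical harmonics, with eigenvalue $q(p+m-1)$ in bidegree $(p,q)$. The components of $\psi_k$ have $p-q=k$ and $q\ge1$. As $m\ge2$, their eigenvalues are at least $k_++1$, where $k_+=\max(k,0)$. Also $(\mathcal R+m)\Psi=\sum(k_++m)r^{|k|}\psi_k$. Applying Cauchy–Schwarz on each sphere and then in $r$, we bound the third integral by
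$$C\,\|Lv\|_{L^2(\mu)}\Big(\sum_k\frac{(k_++m)^2}{(k_++1)(2|k|+1)}\|\psi_k\|_2^2\Big)^{1/2}\le C .$$

The claim follows. Subtracting a holomorphic polynomial from each coefficient of $v$, we arrange that $\|v\|_{L^2(\sigma)}\le C$. Since $\|\Phi\|_6\le C$, the coefficients of $u=\omega_0-\mathsf dv$ are uniformly bounded in $H^{3/2}$. ∎

*Proof of Theorem 3.* Suppose that $m<n$.

First let $m=1$. Take independent random signs $g_k$ on $Y$ which are functions of $|z_1|$. They have mean zero and are invariant under the circle action, so they belong to $N(B_n)$. They are weakly null, and (ii) applied to $h_k=PJg_k$ gives $\|PJg_k\|_2\to0$. But $Jg_k$ is a real function on the circle, so $\sigma(A)=\|Jg_k\|_2^2\le2\|PJg_k\|_2^2$. This is a contradiction.

Now let $m\ge2$, and take the functions of Lemma 3. Their properties are preserved by unitary rotations of $B_n$. The mean of $\int J(f^kg_0^k)$ over all rotations is $\sigma(A)\int f^kg_0^k$. So, rotating separately for each $k$, we may assume that
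$$\Big|\int J(f^kg_0^k)\Big|\ge c\,\sigma(A).\tag{10}$$
Put $F^k=PJf^k$ and $\Phi^k=PJ\phi^k$, and let $u^k_{j,\alpha}$ be given by Lemma 4 for $\Phi^k$. Multiply the equation of index $\alpha$ by $F^kJg^k_\alpha$, integrate, and sum over $\alpha$. Since $J$ is multiplicative, we obtain
$$\int F^kJg^k_0=\sum_{j,\alpha}\int F^ku^k_{j,\alpha}\Big[(\Phi^k_j-J\phi^k_j)\,Jg^k_\alpha+J\big(\phi^k_jg^k_\alpha-g^k_{\alpha-1_j}\big)\Big].$$
The term of index $(j,\alpha)$ is $O(2^{-|\alpha|})$, uniformly in $k$.

Fix $(j,\alpha)$. The functions $F^ku^k_{j,\alpha}$ are bounded in $H^{6/5}$. They tend to $0$ on compact sets, as $F^k$ does, so they are weakly null in $H^{6/5}$. The first part of the term tends to $0$ by (i), and the second by (ii). Hence $\int F^kJg_0^k\to0$. By (i) again, $\int J(f^kg_0^k)\to0$, which contradicts (10). ∎

The same argument has a consequence for ordinary Banach spaces.

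**Corollary.** *If $L^1(\partial B_n)/H^1(B_n)$ is isomorphic to a complemented subspace of $L^1(\partial B_m)/H^1(B_m)$, then $n\le m$. These quotients are therefore pairwise non-isomorphic, although the spaces $L^1(\partial B_n)$ are all isomorphic and so are the spaces $H^1(B_n)$.*

*Proof.* Lindenstrauss' lifting principle [KP] states that an operator from $L^1$ into a quotient $Z/E$ lifts to $Z$ whenever $E$ is complemented in its bidual. It applies to $E=H^1$, which is a separable dual space. The embedding and its left inverse thus lift to operators $T:L^1(Y)\to L^1(X)$ and $R:L^1(X)\to L^1(Y)$. These map $H^1$ into $H^1$, so they are almost analytic. The operator $RT-Id$ takes its values in $H^1(B_n)$, so it has an integrable kernel by the Dunford–Pettis theorem. Lemma 2 and Theorem 3 give $n\le m$. ∎

The hypothesis of Theorem 1 holds when $n=m$, and also when $n=1$, by composition with an inner function. We do not know whether it can hold with $2\le n<m$.
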